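\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\hq}{/\!\!/}

\title[Gluing in diffeomorphisms of odd-dimensional discs]{A short proof that diffeomorphisms of odd-dimensional discs die in homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Ebert proved that the gluing map $B\Diff_\partial(D^{2n+1})\to B\Diff_\partial(M)$ is trivial on reduced rational homology in the concordance stable range, provided that $M$ has enough connected summands $S^n\times S^{n+1}$. We give a shorter proof, with the same hypotheses and the same range.

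An induction over Gromoll maps shows that, rationally and in this range, every family of diffeomorphisms of the disc is the double of a family of concordances. Concordances can be framed canonically, and framed handlebodies have no stable rational homology by a theorem of Botvinnik and Perlmutter. Neither the transfer nor the involution on concordance spaces is needed. For nonorientable $M$, we also show that the restriction to the concordance stable range can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact smooth manifold of dimension $2n+1$, with a disc $D^{2n+1}$ embedded in its interior. Extension by the identity defines a map
\[
\mu_M^\partial: B\Diff_\partial(D^{2n+1})\to B\Diff_\partial(M),
\]
where the subscript $\partial$ refers to diffeomorphisms that are the identity near the boundary. We write $\mu_M$ for its composite with $B\Diff_\partial(M)\to B\Diff(M)$. In the concordance stable range, the source has rational homotopy in the degrees $4,8,\ldots$, by Farrell and Hsiang \cite{FarrellHsiang}. Ebert \cite{Ebert} showed that these classes survive in the homotopy groups of $B\Diff(M)$, but that for many $M$ they die in homology. This note is about the second statement, which is the main result of \cite{Ebert}.

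Let $C(D^d)$ be the group of concordances of $D^d$. The \emph{rational concordance stable range} $\phi^\bQ(D^{2n})$ is the largest $k$ for which all suspension maps $C(D^d)\to C(D^{d+1})$ with $d\geq 2n$ are rationally $k$-connected. Let $U_{g,1}^n$ be the complement of an open disc in $\sharp^g(S^n\times S^{n+1})$.

\begin{thm}[Homological theorem, Ebert]\label{thm:main}
Let $n\geq 4$, and let $M$ be a compact connected $(2n+1)$-manifold into which $U_{g,1}^n$ embeds. Then $\mu_M^\partial$ and $\mu_M$ induce the zero map on $\tilde H_k(-;\bQ)$ whenever
\[
k\leq \phi^\bQ(D^{2n})+1\quad\text{and}\quad k\leq \frac{g-4}{2}.
\]
\end{thm}

We keep two things from \cite{Ebert}. One is the idea of viewing $U_{g,1}^n$ as the double of a handlebody. The other is the theorem of Botvinnik and Perlmutter \cite{BotPerl,PerlStab} on the stable homology of diffeomorphism groups of handlebodies. That theorem is deep, and we do not reprove it. The simplification concerns the two steps which lead from there to Theorem \ref{thm:main}.

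The first step in \cite{Ebert} shows that doubling is an automorphism of the rational homotopy groups of $\Diff_\partial(D^{2n+1})$ in the stable range. It rests on Igusa's study of involutions \cite[\S 6.5]{IgusaBook}, whose proof has to be carried beyond the range stated there. We only need that each class is the double of \emph{some} family of concordances. This weaker assertion has a direct proof by induction, a few lines long (Lemma \ref{lem:doubling}).

The second step in \cite{Ebert} shows that concordances of the disc die in the homology of the handlebody. To do so, the homology equivalence of \cite{BotPerl} is identified with a Becker--Gottlieb transfer by means of Genauer's cobordism category, and the additivity of the transfer is applied. We factor through framed handlebodies instead (Lemma \ref{lem:handlebody}). Their reduced rational homology vanishes in the stable range, so there is no map to identify.

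Apart from \cite{BotPerl,PerlStab} and basic differential topology, the proof uses the finiteness of $\pi_0\Diff_\partial(D^d)$, the finiteness of the positive stable stems, and the Milnor--Moore theorem.

\begin{rem}
Both replacements have precedents. The rational acyclicity of moduli spaces of framed handlebodies is used by Krannich and Randal-Williams \cite{KrannRW} to study $BC(D^{2n})$; see also the earlier paper \cite{Krannich}. Inducting over Gromoll maps is the idea behind Hatcher's spectral sequence \cite{Hatcher}. Lemma \ref{lem:doubling} implies that reflection acts trivially on rational homotopy groups in the stable range, which in Igusa's range is \cite[Corollary 6.5.3]{IgusaBook}, and it should be regarded as a pared-down form of that result.
\end{rem}

The stable range enters only through Lemma \ref{lem:doubling}. If $M$ is not orientable, one can do without that lemma, and we obtain the following supplement.

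\begin{thm}[Nonorientable theorem]\label{thm:nonorientable}
If the manifold $M$ in Theorem \ref{thm:main} is not orientable, then $\mu_M^\partial$ and $\mu_M$ induce the zero map on $\tilde H_k(-;\bQ)$ for all $k\leq\frac{g-4}{2}$.
\end{thm}

\section{Proof of the doubling lemma}

We use models in which the relevant maps are given by formulas. Put $\bH^{d+1}:=\bR^d\times[0,\infty)$, and let
\[
G_d:=\Diff_c(\bR^d)\simeq\Diff_\partial(D^d),\qquad C_d:=\Diff_c(\bH^{d+1})\simeq C(D^d)
\]
be the groups of compactly supported diffeomorphisms. The boundary of $\bH^{d+1}$ is the moving end of a concordance. Let $C_d'\subset C_d$ consist of the diffeomorphisms that have the form $(x,t)\mapsto(h(x),t)$ for small $t$. This inclusion is a weak equivalence, since spaces of collars are contractible. Compact families are understood to be smooth and to have a common compact support, and in the primed groups a common collar. A subscript $\bQ$ denotes rationalisation.

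Restriction to the boundary is a homomorphism $r:C_d\to G_d$. The suspension map $\sigma:C_d'\to C_{d+1}$ rotates a concordance about its moving end; see \cite[II.1]{IgusaStability} or \cite[\S 2.2]{GKK}. Explicitly, write $f=(f_1,f_2)$ with $f_1$ valued in $\bR^d$ and $f_2$ in $[0,\infty)$. Then on $\bH^{d+2}=\bR^d\times\bH^2$,
\[
\sigma(f)(x,tv)=\bigl(f_1(x,t),\,f_2(x,t)\,v\bigr)\qquad(t\geq0,\ v\in\bH^2,\ |v|=1).
\]
All we use about $\phi^\bQ(D^{2n})$ is that
\begin{equation}\label{eqn:stable}
\sigma_*:\pi_j(C_d')_\bQ\to\pi_j(C_{d+1})_\bQ\ \text{ is onto for }d\geq2n\text{ and }1\leq j\leq\phi^\bQ(D^{2n}).
\end{equation}
Define the \emph{doubling map} as
\[
\delta:=r\circ\sigma:C_d'\to G_{d+1}.
\]
Setting $v=(\pm1,0)$ in the formula for $\sigma$ shows that $\delta(f)$ is $f$ on the upper half-space and the mirror image of $f$ on the lower one. So if $\rho:G_{d+1}\to G_{d+1}$ denotes conjugation by the reflection in the last coordinate, then
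\begin{equation}\label{eqn:even}
\rho\circ\delta=\delta.
\end{equation}

The map $r$ is a fibration. Its kernel is weakly equivalent to the subgroup $\Diff_c(\bR^d\times(0,\infty))$, and hence to $G_{d+1}$. For $j\geq1$ we get an exact sequence
\begin{equation}\label{eqn:exact}
\pi_j(C_d)\stackrel{r_*}{\longrightarrow}\pi_j(G_d)\stackrel{\lambda}{\longrightarrow}\pi_{j-1}(G_{d+1}),
\end{equation}
in which $\lambda$ is the Gromoll map \cite{Gromoll}. It turns a parameter into a coordinate, as follows. Represent $y\in\pi_j(G_d)$ by a family $h_{u,t}$, $(u,t)\in\bR^{j-1}\times\bR$, which is the identity outside a compact set of parameters. Up to a universal sign, $\lambda(y)$ is represented by
\[
u\longmapsto\bigl((x,t)\mapsto(h_{u,t}(x),t)\bigr).
\]
To see this, translate the family so that it is supported in $t>0$. Then $(x,t)\mapsto(h_{u,t+s}(x),t)$, $s\geq0$, is a lift of $h_{u,s}$ to $C_d$. It is the identity for large $(u,s)$, and it is the displayed family for $s=0$.

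Applying $\rho$ to the displayed family replaces $h_{u,t}$ by $h_{u,-t}$, which represents $-y$. Therefore
\begin{equation}\label{eqn:odd}
\rho_*\circ\lambda=-\lambda.
\end{equation}

\begin{lem}[Doubling lemma]\label{lem:doubling}
Let $n\geq4$. For $d\geq2n$ and $0\leq j\leq\phi^\bQ(D^{2n})$, the map $\delta_*:\pi_j(C_d')_\bQ\to\pi_j(G_{d+1})_\bQ$ is onto.
\end{lem}

\begin{proof}
We use induction on $j$, for all $d$ at once. The group $\pi_0(G_{d+1})$ is the group of homotopy $(d+2)$-spheres by \cite{Cerf} and the $h$-cobordism theorem, and it is finite by \cite{KervMiln}. This settles $j=0$.

Let $j\geq1$ and $y\in\pi_j(G_{d+1})_\bQ$. By induction, $\lambda(y)\in\pi_{j-1}(G_{d+2})_\bQ$ lies in the image of $\delta_*$. So $\rho_*$ fixes it by \eqref{eqn:even} and negates it by \eqref{eqn:odd}, whence $\lambda(y)=0$. By \eqref{eqn:exact}, $y=r_*(c)$ for some $c\in\pi_j(C_{d+1})_\bQ$. By \eqref{eqn:stable}, $c=\sigma_*(c')$ for some $c'$. Thus $y=\delta_*(c')$.
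\end{proof}

To pass to homology, place two diffeomorphisms side by side in the direction of the \emph{first} coordinate. This defines products on $BC_{2n}'$ and $BG_{2n+1}$ which $B\delta$ preserves, so the image of $(B\delta)_*$ in homology is closed under products. The product makes $BG_{2n+1}$ a connected, homotopy associative and homotopy commutative $H$-space. By \cite[Appendix]{MilnorMoore}, the algebra $H_*(BG_{2n+1};\bQ)$ is therefore generated by the Hurewicz image of $\pi_*(BG_{2n+1})_\bQ=\pi_{*-1}(G_{2n+1})_\bQ$. Together with Lemma \ref{lem:doubling}, this proves the following.

\begin{cor}\label{cor:onto}
For $n\geq 4$, the map $(B\delta)_*:\tilde H_k(BC_{2n}';\bQ)\to\tilde H_k(BG_{2n+1};\bQ)$ is onto if $k\leq\phi^\bQ(D^{2n})+1$.\qed
\end{cor}

\section{Proof of the homological theorem}

Let $V:=\natural^g(S^n\times D^{n+1})$, let $D\subset\partial V$ be a $2n$-disc, and let $\Diff_D(V)$ be the group of diffeomorphisms that are the identity near $D$. Given a map $\theta:B\to BO(2n+1)$ and a $\theta$-structure on $TV|_D$, write $B\Diff_D^\theta(V)$ for the homotopy orbit space of $\Diff_D(V)$ acting on the space of all $\theta$-structures on $TV$ that extend the given one. The following is \cite[Corollary B*]{BotPerl}; its range comes from \cite{PerlStab}.

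\begin{thm}[Botvinnik, Perlmutter]\label{thm:botperl}
If $n\geq4$ and $B$ is $n$-connected, then
\[
H_k(B\Diff_D^\theta(V);\bZ)\cong H_k(Q_0(B_+);\bZ)\quad\text{for }k\leq\frac{g-4}{2}.
\]
\end{thm}

We take $B$ to be contractible, so that $\theta$-structures are framings. The manifold $V$ embeds into $\bR^{2n+1}$ and so has a framing $\ell$, whose restriction to $D$ we use as the boundary condition. Since $Q_0(S^0)$ has finite homotopy groups by Serre's theorem, we obtain
\begin{equation}\label{eqn:acyclic}
\tilde H_k(B\Diff_D^{\fr}(V);\bQ)=0\quad\text{for }k\leq\frac{g-4}{2}.
\end{equation}

Fix a collar of $\partial V$, and use it to form the double $V\cup_{\partial V}V=\sharp^g(S^n\times S^{n+1})$. Choose a closed half-disc $N\subset V$ which is a neighbourhood of $D$ and whose double is a smooth disc. The complement of the interior of that disc is $U_{g,1}^n$. Finally, choose a chart $\bH^{2n+1}\to V\setminus N$ which is the product of a chart of $\partial V$ with the collar coordinate. Extension by the identity gives a homomorphism
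\[
\iota:C_{2n}\to\Diff_D(V).
\]

\begin{lem}\label{lem:handlebody}
For $n\geq 4$ and $k\leq\frac{g-4}{2}$, the map $B\iota$ is zero on $\tilde H_k(-;\bQ)$.
\end{lem}

\begin{proof}
Let $\cF$ be the space of framings of $V$ that agree with $\ell$ outside a compact subset of the chart. Comparison with $\ell$ identifies $\cF$ with the space of compactly supported maps $a:\bH^{2n+1}\to\GL_{2n+1}(\bR)$. This space is weakly contractible, because $a_s(x,t):=a(x,t+s)$ pushes any compact family out through the boundary as $s$ grows. The group $C_{2n}$ acts on $\cF$ through $\iota$, and we get a commutative square
\[
\xymatrix{
\cF\hq C_{2n}\ar[r]\ar[d]_{\simeq}&B\Diff_D^{\fr}(V)\ar[d]\\
BC_{2n}\ar[r]^-{B\iota}&B\Diff_D(V).
}
\]
Now apply \eqref{eqn:acyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma\subset\Diff_D(V)$ be the subgroup of diffeomorphisms that are the identity near $N$ and preserve the product structure of the collar near $\partial V$. By uniqueness of collars and of tubular neighbourhoods, the inclusion is a weak equivalence. Applying an element of $\Gamma$ to both halves of the double defines a homomorphism $\Gamma\to\Diff_\partial(U_{g,1}^n)$. The double of our chart is an embedding of $\bR^{2n+1}$ into the interior of $U_{g,1}^n$, along which we extend by the identity. The square of groups
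\begin{equation}\label{eqn:square}
\vcenter{\xymatrix{
C_{2n}'\ar[r]^-{\iota}\ar[d]_{\delta}&\Gamma\ar[d]\\
G_{2n+1}\ar[r]&\Diff_\partial(U_{g,1}^n)
}}
\end{equation}
commutes by construction, and its bottom map induces $\mu^\partial_{U_{g,1}^n}$ on classifying spaces. Apply $\tilde H_k(B(-);\bQ)$, with $k$ in the stated range. The top map becomes zero by Lemma \ref{lem:handlebody}, and the left map becomes surjective by Corollary \ref{cor:onto}. So the bottom map becomes zero.

For a general $M$, push $U_{g,1}^n$ into the interior. Since $M$ is connected, the disc that defines $\mu_M^\partial$ is isotopic to our disc in $U_{g,1}^n$ or to its mirror image. Hence $\mu_M^\partial$ factors up to homotopy through $\mu^\partial_{U_{g,1}^n}$ or through $\mu^\partial_{U_{g,1}^n}\circ B\rho$, and then so does $\mu_M$.
\end{proof}

\section{Beyond the concordance stable range}

\begin{proof}[Proof of Theorem \ref{thm:nonorientable}]
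It suffices to treat $\mu:=\mu_M^\partial$. As $M$ is connected and not orientable, any two embedded discs are isotopic, so we may use the disc from \eqref{eqn:square}. That square and Lemma \ref{lem:handlebody} show that $\mu_*$ vanishes on the image of $(B\delta)_*$ in degrees $0<k\leq\frac{g-4}{2}$.

Split $\pi_*(BG_{2n+1})_\bQ=P^+\oplus P^-$ into the $(\pm1)$-eigenspaces of $\rho_*$, and view both summands inside the graded-commutative algebra $H_*(BG_{2n+1};\bQ)$, which they generate. Every class $y\in\pi_*(G_{2n+1})$ has a representative supported in the open upper half-space. For $f$ with such a support, $\delta(f)=f\circ\rho(f)$. Hence $y+\rho_*y$ lies in the image of $\delta_*$. It follows that the subalgebra generated by $P^+$ lies in the image of $(B\delta)_*$.

It remains to consider products $y\cdot w$ with $y\in P^-$ and $w$ arbitrary. The composite of the product map $BG_{2n+1}\times BG_{2n+1}\to BG_{2n+1}$ with $\mu$ is given by extension along two disjoint discs in $M$. The complement of the second disc is connected and not orientable, so within it the first disc is isotopic to its mirror image. Therefore
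\[
\mu_*(y\cdot w)=\mu_*(\rho_*y\cdot w)=-\mu_*(y\cdot w),
\]
and $\mu_*(y\cdot w)=0$.
\end{proof}

\end{document}
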